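\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcS}{\mathscr{S}}
\newcommand{\mcP}{\mathscr{P}}
\newcommand{\mcF}{\mathscr{F}}
\newcommand{\mcG}{\mathscr{G}}
\newcommand{\mcB}{\mathscr{B}}
\newcommand{\mcX}{\mathscr{X}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SO}{\mathrm{SO}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The optimal range of particle sizes\\ in the colloidal homogenisation\\ of nematic liquid crystals}
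\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Landau-de Gennes energy of a nematic host containing inclusions of size $\eps^\alpha$ at mutual distance $\eps$, with a surface energy that may be unbounded from below. Canevari and Zarnescu proved that, for $1<\alpha<3/2$, every isolated local minimiser of the homogenised energy is a limit of local minimisers of the suspension. We show that, under their remaining assumptions, the exact range is $1<\alpha\le2$. The obstruction for $2<\alpha<3$ comes from rough boundary data. We compute the optimal threshold in terms of the regularity of the data, the growth of the surface energy and the distance of the inclusions from the wall. In particular, for Lipschitz data, or for bounded data and quadratic elastic energy, the result holds in the whole subcritical range $1<\alpha<3$.
\end{abstract}

\section{Introduction}

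A small amount of colloidal particles can alter the bulk properties of a nematic liquid crystal, for instance its transition temperature. Homogenisation explains this effect: the anchoring energy on many small particles acts as an additional bulk potential \cite{BDD,BCD,CDGP}. Canevari and Zarnescu \cite{CZ} turned this into a design principle, by showing that a suitable anchoring produces any prescribed quartic Landau-de Gennes potential. In this article we determine how small the particles can be for that principle to remain valid.

\medskip
Let $\mcS_0$ be the space of $Q$-tensors, that is, of symmetric, trace-free $3\times3$ matrices, with norm $|Q|:=(\tr Q^2)^{1/2}$. The container is a bounded domain $\Omega\subseteq\R^3$. The inclusions are copies of a reference particle $\mcP$,
\[
 \mcP_\eps^i:=x_\eps^i+\eps^\alpha R_\eps^i\mcP,\qquad
 \mcP_\eps:=\bigcup_i\mcP_\eps^i,\qquad \Omega_\eps:=\Omega\setminus\mcP_\eps,
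\]
where $\alpha>1$, the $R^i_\eps$ are rotations, and the centres $x^i_\eps\in\Omega$ are separated by distances of order $\eps$. The free energy of a map $Q\colon\Omega_\eps\to\mcS_0$, subject to $Q=g$ on $\partial\Omega$, is
\[
 \mcF_\eps[Q]:=\int_{\Omega_\eps}\big(f_e(\nabla Q)+f_b(Q)\big)\,\d x
 +\eps^{3-2\alpha}\int_{\partial\mcP_\eps}f_s(Q,\nu)\,\d\sigma .
\]
Here $\nu$ is the outer normal to $\Omega_\eps$, and $f_e$, $f_b$, $f_s$ are the elastic, bulk and surface energy densities. The expected limit is
\[
 \mcF_0[Q]:=\int_\Omega\big(f_e(\nabla Q)+f_b(Q)+f_{hom}(Q,x)\big)\,\d x,
\]
where $f_{hom}$ is obtained by integrating $f_s$ over the surface of a particle.

To lower the quartic coefficient of the bulk potential, one needs a density $f_s$ that behaves like $-|Q|^4$. The energy may then be unbounded from below, and one has to work with local minimisers. The main theorem of \cite{CZ} states that, if $1<\alpha<3/2$, each isolated $H^1$-local minimiser of $\mcF_0$ is a strong limit of local minimisers of $\mcF_\eps$. It was extended to polydisperse suspensions in \cite{CZ2}, for the same range of $\alpha$, and adapted to microlattices in \cite{Ceuca}. The range $1<\alpha<3$ is known for quadratic surface energies \cite{CDGP,CCZ}. At $\alpha=3$ the capacity of the particles enters the limit; see \cite{CM} and, for the present scaling of the surface term, \cite{CCZ}. For quartic densities of indefinite sign we know of no result beyond $3/2$. Indeed, when $\alpha>3/2$ the infimum of $\mcF_\eps$ over a fixed ball of $H^1$ can tend to $-\infty$ \cite[Section~3.2]{CZ}, so that $\Gamma$-convergence to $\mcF_0$ fails. For this reason the exponent $3/2$ is described as sharp in \cite{CZ}.

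\medskip
We prove that the local minimisers survive the failure of $\Gamma$-convergence. Suppose that $f_s\ge-C(1+|Q|^q)$, that $g$ is the trace of a $W^{1,p}$-map, and that the inclusions stay at distance at least of order $\eps^\kappa$ from $\partial\Omega$. Then the convergence theorem holds for
\begin{equation}\label{range}
 1<\alpha<3,\qquad \alpha\le\alpha_*:=3-\kappa\,(q-2)\,\frac{3-p}{p},
\end{equation}
and there are counterexamples for every other $\alpha>1$. The setting of \cite{CZ} corresponds to $(p,q,\kappa)=(2,4,1)$, which gives $\alpha_*=2$.

The threshold has a simple heuristic explanation. Changing $Q$ by an amount $t$ on one inclusion costs $\eps^\alpha t^2$ in elastic energy and may release $\eps^3t^q$ in surface energy. An inclusion is therefore stable only if $|Q|$ is below $\eps^{-(3-\alpha)/(q-2)}$ on its surface. On the other hand, the boundary datum can force $|Q|$ to be almost as large as $\eps^{-\kappa(3-p)/p}$ on the outermost inclusions. The two quantities agree when $\alpha=\alpha_*$.

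In the proof, we switch off the negative part of the surface energy on each inclusion where $Q$ is too large. The resulting functional can be treated by the scheme of Kohn and Sternberg \cite{KS}, which is also the one used in \cite{CZ}. The main step is to show that its minimisers never activate the switch. We do this by a Campanato-type iteration (see \cite{Giaquinta}), which runs from the scale of the container down to the scale of one particle. The iteration needs no smoothness of the particles, of $f_b$ or of $f_s$.

\medskip
Section~\ref{Sec:main} contains the assumptions and the statements. The auxiliary functional is studied in Section~\ref{Sec:aux}, and convergence is proved in Section~\ref{Sec:conv}. The counterexamples are in Section~\ref{Sec:sharp}, and the application to the design problem is in Section~\ref{Sec:LDG}. Two elliptic estimates are proved in the appendix.

\section{Assumptions and main results}\label{Sec:main}

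\paragraph*{Assumptions.}
Let $\Omega\subseteq\R^3$ be a bounded Lipschitz domain. We fix $p\in[2,3]$, $q\in[2,4]$ and $\kappa\in(0,1]$.

\begin{enumerate}[label=(H\textsubscript{\arabic*}),ref=H\textsubscript{\arabic*}]
\item\label{H1} There is $\lambda>0$ such that $|x^i_\eps-x^j_\eps|\ge2\lambda\eps$ for $i\ne j$, and $\dist(x^i_\eps,\partial\Omega)\ge2\lambda\eps^\kappa$ for all $i$.
\item\label{H2} The measures $\eps^3\sum_i\delta_{(x^i_\eps,R^i_\eps)}$ converge weakly$^*$ to a measure $\mu$ on $\overline\Omega\times\SO(3)$.
\item\label{H3} $\mcP$ is the closure of a bounded Lipschitz domain, and $\R^3\setminus\mcP$ is connected.
\item\label{H4} $f_e\colon\mcS_0\otimes\R^3\to\R$ is differentiable, $0\le f_e(D)\le\lambda_e|D|^2$, and $D\mapsto f_e(D)-\theta|D|^2$ is convex, for some $\lambda_e,\theta>0$.
\item\label{H5} $f_b\colon\mcS_0\to\R$ is continuous and bounded from below, and $f_b(Q)\le\lambda_b(1+|Q|^6)$ for some $\lambda_b>0$.
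\item\label{H6} $f_s\colon\mcS_0\times\mathbb S^2\to\R$ is continuous, and $-\lambda_s(1+|Q|^q)\le f_s(Q,\nu)\le\lambda_s(1+|Q|^6)$ for some $\lambda_s>0$.
\item\label{H7} $g$ is the trace of a map in $W^{1,p}(\Omega,\mcS_0)$.
\end{enumerate}

The assumptions of \cite{CZ} imply these, with $(p,q,\kappa)=(2,4,1)$. (We read the separation condition of \cite{CZ} as it is used there: the balls $B(x^i_\eps,\lambda_\Omega\eps)$ are disjoint and contained in $\Omega$.) Condition \eqref{H2} always holds along a subsequence. Under \eqref{H6}, $\mcF_\eps$ takes values in $(-\infty,+\infty]$.

\paragraph*{The homogenised functional.}
By \eqref{H1}, the first marginal of $\mu$ is at most a multiple of the Lebesgue measure on $\Omega$. Hence $\d\mu=\d\mu_x(R)\,\d x$, with $\mu_x(\SO(3))$ bounded. If $\nu_\mcP$ is the inner normal to $\mcP$, we set
\[
 f_{hom}(Q,x):=\int_{\SO(3)}\int_{\partial\mcP}f_s(Q,R\nu_\mcP)\,\d\sigma\,\d\mu_x(R).
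\]
In the setting of \cite{CZ}, $\mu_x$ is a Dirac mass and this is the potential defined there.

\paragraph*{Main results.}
We write $H^1_g(\Omega)$ and $H^1_g(\Omega_\eps)$ for the $\mcS_0$-valued $H^1$-maps with trace $g$ on $\partial\Omega$. The operator $E_\eps$ extends a map from $\Omega_\eps$ to $\Omega$, harmonically in each inclusion. A local minimiser of $\mcF_\eps$ is a map of finite energy that minimises $\mcF_\eps$ in some neighbourhood in $H^1_g(\Omega_\eps)$. We call $Q_0\in H^1_g(\Omega)$ an isolated local minimiser of $\mcF_0$ if, for some $\delta_0>0$,
\begin{equation}\label{isolated}
 \mcF_0[Q_0]<\mcF_0[Q]\qquad\text{for all }Q\in H^1_g(\Omega)\text{ with }0<\|Q-Q_0\|_{H^1(\Omega)}\le\delta_0 .
\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{H1}--\eqref{H7} and \eqref{range}. Let $Q_0$ be an isolated local minimiser of $\mcF_0$. Then, for all small $\eps$, there is a local minimiser $Q_\eps$ of $\mcF_\eps$ such that
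\[
 E_\eps Q_\eps\to Q_0\ \text{ strongly in }H^1(\Omega),\qquad \mcF_\eps[Q_\eps]\to\mcF_0[Q_0].
\]
Moreover, $Q_\eps$ minimises $\mcF_\eps$ in the ball of $H^1_g(\Omega_\eps)$ with centre $Q_\eps$ and radius $c\varrho_\eps$, where $c>0$ is independent of $\eps$ and
\[
 \varrho_\eps:=1\quad\text{if }\alpha q\le6,\qquad \varrho_\eps:=\eps^{\frac{\alpha q-6}{2q-4}}\quad\text{if }\alpha q>6 .
\]
\end{theorem}

Thus every $\alpha\in(1,3)$ is allowed if $g$ is Lipschitz, or if $f_s$ is bounded from below. For the usual elastic energies, it is enough that $g$ be bounded.

\begin{theorem}\label{th:bounded}
Assume \eqref{H1}--\eqref{H6}. Suppose that $\Omega$ is smooth, $f_e$ is a quadratic form and $g\in(H^{1/2}\cap L^\infty)(\partial\Omega,\mcS_0)$. Then the conclusions of Theorem~\ref{th:main} hold for all $1<\alpha<3$.
\end{theorem}

Neither the range nor the radius in Theorem~\ref{th:main} can be improved.

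\begin{theorem}\label{th:sharp}
Let $p\in[2,3]$, $q\in[2,4]$, $\kappa\in(0,1]$, and let $f_e(D)=|D|^2$, $f_b=0$. There are a smooth domain and a periodic array of spherical inclusions, satisfying \eqref{H1}--\eqref{H3}, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Let $\alpha_*<\alpha<3$ and $f_s=-|Q|^q$. For some $g$ satisfying \eqref{H7}, $\mcF_0$ has an isolated local minimiser, while $\mcF_\eps$ has no local minimiser at all when $\eps$ is small.
\item Let $\alpha\ge3$, $f_s=|Q|^2$, and let $g$ be a non-zero constant. Then the unique minimiser of $\mcF_0$ is not a strong $H^1$-limit of extended local minimisers of $\mcF_\eps$.
\item Let $6/q<\alpha<3$ and $f_s=-|Q|^q$. There is $C>0$ such that, for small $\eps$, no map minimises $\mcF_\eps$ in the ball of radius $C\varrho_\eps$ around itself.
\end{enumerate}
\end{theorem}

These examples are frame-indifferent, and they satisfy all the assumptions of \cite{CZ} except the one on $\alpha$. We obtain the following.

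\begin{cor}
Under its remaining hypotheses, \cite[Theorem~2.1]{CZ} is true for an exponent $\alpha>1$ if and only if $\alpha\le2$. For Lipschitz boundary data, it is true if and only if $\alpha<3$.
\end{cor}

\begin{remark}
This corrects \cite[Remark~2.3]{CZ}, according to which the theorem fails for $\alpha>3/2$. It does not contradict the examples given there. For $q=4$, the value $3/2$ is the threshold beyond which the neighbourhood of minimality has to shrink, at the rate $\eps^{\alpha-3/2}$.
\end{remark}

\begin{remark}
Finitely many species of particles, as in \cite{CZ2}, only require a change of notation. One imposes \eqref{H1} on all the centres and \eqref{H2}, \eqref{H3}, \eqref{H6} on each species, and adds up the homogenised potentials.
\end{remark}

\paragraph*{Additional notation.}
We write $A\lesssim B$ for $A\le CB$. The constant $C$ may depend on the data, but not on $\eps$, on $i$, or on the parameters $\eta$, $M$ introduced below. Fix $L\ge1$ with $\mcP\subseteq B_L(0)$, and set
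\[
 r:=L\eps^\alpha,\quad d:=\lambda\eps^\kappa,\quad B^i:=B_r(x^i_\eps),\quad 2B^i:=B_{2r}(x^i_\eps),\quad Y^i:=B_{\lambda\eps/4}(x^i_\eps).
\]
We always take $\eps$ so small that $16r\le\lambda\eps$. Let $\zeta_i\in C_c^\infty(2B^i,[0,1])$ satisfy $\zeta_i=1$ on $B^i$ and $|\nabla\zeta_i|\lesssim1/r$. For $w\in H^1(\Omega)$ we define
\[
 \bar w_i:=\fint_{Y^i}w,\qquad [w]_i:=\Big(\fint_{\partial\mcP^i_\eps}|w|^4\,\d\sigma\Big)^{1/4},\qquad
 N(w;A):=\|\nabla w\|_{L^2(A\cap\Omega)}+\|w\|_{L^6(A\cap\Omega)} .
\]
We abbreviate $\|\cdot\|_{L^2(\Omega)}$ to $\|\cdot\|$. The functional $\mcF_\eps$ and the operator $E_\eps$ act on maps defined in $\Omega$ through their restriction to $\Omega_\eps$. Finally, $\mcX_\eps:=\{w\in H^1_g(\Omega)\colon E_\eps w=w\}$.

\section{An auxiliary functional and its properties}\label{Sec:aux}

\subsection{Analytical tools: trace, extension and decay}

\begin{lemma}\label{lem:tools}
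For $w,v\in H^1(\Omega)$ we have
\begin{gather}
 \|\nabla E_\eps w\|_{L^2(\mcP^i_\eps)}\lesssim\|\nabla w\|_{L^2(B^i\setminus\mcP^i_\eps)},\label{ext}\\
 r^{1/2}[w]_i+\|\nabla(\zeta_iw)\|\lesssim N(w;2B^i),\label{trace}\\
 r^{1/2}[w-\bar w_i]_i\lesssim N(w-\bar w_i;Y^i)\lesssim\|\nabla w\|_{L^2(Y^i)}.\label{cell}
\end{gather}
If $w=E_\eps w$, then also
\begin{equation}\label{ext2}
 \|\nabla(w-v)\|_{L^2(\mcP^i_\eps)}\lesssim\|\nabla(w-v)\|_{L^2(B^i\setminus\mcP^i_\eps)}+\|\nabla v\|_{L^2(B^i)} .
\end{equation}
\end{lemma}
\begin{proof}
The inequalities are invariant under scaling. For \eqref{ext} (compare \cite[Section~3.1]{CZ}), subtract from $w$ its mean over the connected Lipschitz domain $B^i\setminus\mcP^i_\eps$, and apply a Sobolev extension and the Poincar\'e inequality. The harmonic extension has no larger Dirichlet integral. Next, \eqref{trace} follows from the embedding $H^1(B_L)\to L^4(\partial\mcP)$ and the H\"older inequality, and \eqref{cell} follows from \eqref{trace} and the Sobolev-Poincar\'e inequality. Finally, \eqref{ext2} follows from \eqref{ext} and the triangle inequality.
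\end{proof}

In particular, $N(E_\eps w;\Omega)\lesssim\|\nabla w\|_{L^2(\Omega_\eps)}$ if $w=0$ on $\partial\Omega$. By convexity, \eqref{H4} implies $f_e(D)\ge\theta|D|^2$, $|\nabla f_e(D)|\le4\lambda_e|D|$ and
\begin{equation}\label{convex}
 f_e(D')\ge f_e(D)+\nabla f_e(D)\cdot(D'-D)+\theta|D'-D|^2 .
\end{equation}
Let $U\subseteq\Omega$ be open. A map $v$ is \emph{$f_e$-harmonic} in $U$ if it minimises $\int_Uf_e(\nabla\,\cdot\,)$ over $v+H^1_0(U)$ or, equivalently, if $\operatorname{div}\nabla f_e(\nabla v)=0$ in $U$. Each $w\in H^1(\Omega)$ has a unique \emph{replacement} in $U$, namely a map $v\in w+H^1_0(U)$ that is $f_e$-harmonic in $U$. It equals $w$ outside $U$. By minimality and the Sobolev inequality,
\begin{equation}\label{repl}
 \|\nabla v\|_{L^2(U)}+N(v-w;\Omega)\lesssim\|\nabla w\|_{L^2(U)} .
\end{equation}
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:int}
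If $v$ is $f_e$-harmonic in a ball $B_\rho\subseteq\Omega$ and $0<\tau\le1$, then
\[
 \|\nabla v\|_{L^2(B_{\tau\rho})}\le C\tau\|\nabla v\|_{L^2(B_\rho)},\qquad
 \sup_{B_{\rho/2}}|v|\le C\rho^{-1/2}N(v;B_\rho),
\]
where $C$ depends only on $\theta$ and $\lambda_e$.
\end{lemma}

\begin{lemma}\label{lem:bdry}
For $0<s<1/2$ there are $\rho_\Omega,C>0$ with the following property. Let $B_\rho$ be a ball centred in $\Omega$, with $\rho\le\rho_\Omega$. Let $v,G\in H^1(\Omega)$ have the same trace on $\partial\Omega$, and let $v$ be $f_e$-harmonic in $\Omega\cap B_\rho$. Then, for $0<\tau\le1$,
\[
 N(v;B_{\tau\rho})\le C\tau^sN(v;B_\rho)+C\tau^{-s}N(G;B_\rho).
\]
\end{lemma}

\subsection{Switching off the negative anchoring}

Until the end of Section~\ref{Sec:conv}, we assume \eqref{H1}--\eqref{H6} and \eqref{range}, with $p<3$. The last restriction is harmless, because $\alpha<3$ and $\alpha_*\to3$ as $p\to3$. Adding a constant to $f_b$, we also assume that $f_b\ge0$.

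Let $\eta\in(0,1)$. We will impose finitely many smallness conditions on $\eta$, all independent of $\eps$, and then take $\eps$ small depending on $\eta$. Define
\[
 K:=\min\big\{\eps^{-\alpha/2},\,(\eta\eps^{\alpha-3})^{1/(q-2)}\big\}\quad\text{if }q>2,\qquad K:=\eps^{-\alpha/2}\quad\text{if }q=2,
\]
and $\gamma:=3/p-1\in(0,1/2]$. For small $\eps$ and some $c_\eta>0$, we have
\begin{equation}\label{K}
 \eps^3K^{q-2}\le\eta r,\qquad rK^2\le L,\qquad r^{1/2}K\ge c_\eta\varrho_\eps,\qquad K\ge c_\eta d^{-\gamma}.
\end{equation}
The last inequality is where $\alpha\le\alpha_*$ is used. In particular, $K\to\infty$.

Write $f_s=f_s^+-f_s^-$. For $M\ge0$, let $f_s^M:=\max\{-M,\min\{f_s,M\}\}$ and
\begin{gather*}
 S_i^+[w]:=\eps^{3-2\alpha}\int_{\partial\mcP^i_\eps}f_s^+(w,\nu)\,\d\sigma,\qquad
 S_i^M[w]:=\eps^{3-2\alpha}\int_{\partial\mcP^i_\eps}f_s^M(w,\nu)\,\d\sigma,\\
 T_i^M[w]:=\mathbf 1_{\{[w]_i\le K\}}\;\eps^{3-2\alpha}\int_{\partial\mcP^i_\eps}\big(f_s^-(w,\nu)-M\big)_+\,\d\sigma,\qquad T_i:=T_i^0 .
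\end{gather*}
The auxiliary functional is
\[
 \mcG_\eps[w]:=\int_{\Omega_\eps}\big(f_e(\nabla w)+f_b(w)\big)\,\d x+\sum_i\big(S_i^+[w]-T_i[w]\big).
\]
It coincides with $\mcF_\eps[w]$ whenever $\max_i[w]_i\le K$. The definitions and \eqref{K} give
\begin{equation}\label{split}
 S_i^+-T_i\ge S_i^M-T_i^M,\qquad 0\le T_i\lesssim\eps^3K^q\le\eta rK^2 .
\end{equation}
Let $\Lambda_M(A):=\big(8\lambda_s(1+|A|^q)-M\big)_+$, which is a convex function of $A\in\mcS_0$.

\begin{lemma}\label{lem:tail}
For all $w\in H^1(\Omega)$, $A\in L^4(\partial\mcP^i_\eps,\mcS_0)$ and $M\ge0$,
\[
 T_i^M[w]\lesssim\eta r\,[w-A]_i^2+\eps^3\fint_{\partial\mcP^i_\eps}\Lambda_M(A)\,\d\sigma .
\]
\end{lemma}
\begin{proof}
We may assume that $[w]_i\le K$. By \eqref{H6},
$(f_s^-(w,\nu)-M)_+\le8\lambda_s|w-A|^q+\Lambda_M(A)$.
If $[A]_i\le2K$, the claim follows from
\[
 \eps^3\fint_{\partial\mcP^i_\eps}|w-A|^q\,\d\sigma\le\eps^3(3K)^{q-2}[w-A]_i^2\le9\eta r[w-A]^2_i .
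\]
If $[A]_i>2K$, apply the previous case with $0$ in place of $A$, and note that $[w]_i\le[w-A]_i$ and $\Lambda_M(0)\le\Lambda_M(A)$.
\end{proof}

\subsection{Lower semi-continuity}

\begin{prop}\label{prop:lsc}
If $\eta$ and $\eps$ are small, $\mcG_\eps$ is bounded from below and sequentially weakly lower semi-continuous on $\mcX_\eps$.
\end{prop}
\begin{proof}
The lower bound follows from \eqref{split}. Let $w_n\rightharpoonup w$ in $\mcX_\eps$. The traces converge weakly in $L^4(\partial\mcP_\eps)$. Passing to a subsequence, we may assume that $w_n\to w$ a.e.\ in $\Omega$ and on $\partial\mcP_\eps$. By \eqref{convex}, \eqref{ext} and Fatou's lemma, there is $c>0$, independent of $\eta$ and $\eps$, such that
\begin{equation}\label{gain}
 \int_{\Omega_\eps}\big(f_e(\nabla w_n)+f_b(w_n)\big)\ge\int_{\Omega_\eps}\big(f_e(\nabla w)+f_b(w)\big)+c\|\nabla(w_n-w)\|^2+o(1).
\end{equation}
If $[w]_i>K$, then $[w_n]_i>K$ for large $n$. In this case $T_i[w_n]=T_i[w]=0$, and Fatou's lemma applies to $S^+_i$. If $[w]_i\le K$, we use \eqref{split}, Lemma~\ref{lem:tail} with $A=w$, and \eqref{cell}. Since the mean of $w_n-w$ over $Y^i$ tends to zero,
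\[
 S_i^+[w_n]-T_i[w_n]\ge S_i^M[w]-C\eps^3\fint_{\partial\mcP^i_\eps}\Lambda_M(w)\,\d\sigma-C\eta\|\nabla(w_n-w)\|^2_{L^2(Y^i)}+o(1).
\]
If $C\eta\le c$, the gradient terms are absorbed by \eqref{gain}. Let $n\to\infty$ and then $M\to\infty$. The first two terms on the right tend to $S_i^+[w]-T_i[w]$, which proves the claim.
\end{proof}

\section{Convergence of local minimisers}\label{Sec:conv}

\subsection{The surface integral}

For a continuous function $\varphi$ on $\mcS_0\times\mathbb S^2$, put
\[
 J^\varphi_\eps[w]:=\eps^{3-2\alpha}\int_{\partial\mcP_\eps}\varphi(w,\nu)\,\d\sigma,\qquad
 J_0^\varphi[Q]:=\int\!\!\int_{\partial\mcP}\varphi(Q(x),R\nu_\mcP)\,\d\sigma\,\d\mu(x,R).
\]

\begin{lemma}\label{lem:surf}
Let $Q\in H^1(\Omega)$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\sum_iN(Q-\bar Q_i;2B^i)^2\to0$ as $\eps\to0$;
\item if $w_\eps\rightharpoonup Q$ in $H^1(\Omega)$ and $\varphi$ is bounded and continuous, then $J^\varphi_\eps[w_\eps]\to J_0^\varphi[Q]$.
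\end{enumerate}
\end{lemma}
\begin{proof}
(i) The square root of the sum is a seminorm in $Q$, bounded by $C\|\nabla Q\|$ because of \eqref{cell}. It is therefore enough to consider Lipschitz maps. For these, the sum is $O(\eps^{-3}(r^3+r\eps^2))$, which tends to zero.

(ii) The claim is the weak convergence of finite positive measures on $\mcS_0\times\mathbb S^2$. By the portmanteau theorem, we may assume that $\varphi$ is bounded and Lipschitz. Let $Q'$ be a Lipschitz map, and write $w=w_\eps$. By \eqref{H2},
\[
 \Sigma_\eps:=\eps^3\sum_i\int_{\partial\mcP}\varphi(Q'(x^i_\eps),R^i_\eps\nu_\mcP)\,\d\sigma\to J_0^\varphi[Q'].
\]
There are $O(\eps^{-3})$ inclusions, so \eqref{cell} and the Cauchy-Schwarz inequality yield
\[
 |J_\eps^\varphi[w]-\Sigma_\eps|\le C_\varphi\eps^3\sum_i\big([w-\bar w_i]_i+|\bar w_i-Q'(x^i_\eps)|\big)
 \le C_\varphi\Big(\frac{\eps^{3/2}}{r^{1/2}}\|\nabla w\|+\|w-Q'\|_{L^1}+\eps\operatorname{Lip}Q'\Big).
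\]
As $\alpha<3$, we get $\limsup|J^\varphi_\eps[w_\eps]-J_0^\varphi[Q]|\le C_\varphi\|Q-Q'\|_{L^1}$, which can be made arbitrarily small.
\end{proof}

\subsection{Minimisers of the auxiliary functional}

\begin{prop}\label{prop:gamma}
There is $c_0>0$ such that, for small $\eta$ and every $Q\in H^1_g(\Omega)$:
\begin{enumerate}[label=(\roman*)]
\item if $w_\eps\in\mcX_\eps$ and $w_\eps\rightharpoonup Q$, then $\liminf\big(\mcG_\eps[w_\eps]-c_0\|\nabla(w_\eps-Q)\|^2\big)\ge\mcF_0[Q]$;
\item there are $w_\eps\in\mcX_\eps$ such that $w_\eps\to Q$ in $H^1(\Omega)$ and $\mcG_\eps[w_\eps]\to\mcF_0[Q]$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Since $|\bigcup_iB^i|\to0$, we deduce from \eqref{convex}, \eqref{ext2} and Fatou's lemma that
\[
 \int_{\Omega_\eps}\big(f_e(\nabla w_\eps)+f_b(w_\eps)\big)\ge\int_\Omega\big(f_e(\nabla Q)+f_b(Q)\big)+2c_0\|\nabla(w_\eps-Q)\|^2+o(1),
\]
with $c_0>0$ independent of $\eta$. By Lemma~\ref{lem:surf}(ii), $\sum_iS^M_i[w_\eps]\to J_0^{f_s^M}[Q]$. Now apply Lemma~\ref{lem:tail} with $A$ equal to the mean of $w_\eps$ over $Y^i$. We write $w_\eps=(w_\eps-Q)+Q$, and use \eqref{cell} for the first summand, and \eqref{trace} and Lemma~\ref{lem:surf}(i) for the second. With Jensen's inequality, this gives
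\[
 \sum_iT^M_i[w_\eps]\lesssim\eta\|\nabla(w_\eps-Q)\|^2+\int_\Omega\Lambda_M(w_\eps)+o(1).
\]
Because $q\le4$, the integral is at most $CM^{-1/2}\int_\Omega(1+|w_\eps|^6)$. We take $\eta$ small, use \eqref{split}, and let first $\eps\to0$ and then $M\to\infty$.

(ii) Let $w_\eps:=Q-\sum_i\zeta_i(Q-\bar Q_i)$. This map equals $\bar Q_i$ on $B^i$, so it belongs to $\mcX_\eps$. It converges strongly to $Q$ by \eqref{trace} and Lemma~\ref{lem:surf}(i). Hence the volume terms converge. By Jensen's inequality,
\[
 \big|J_\eps^{f_s}[w_\eps]-J_\eps^{f_s^M}[w_\eps]\big|+\big|J_0^{f_s}[Q]-J_0^{f_s^M}[Q]\big|\lesssim\int_\Omega\big(2\lambda_s(1+|Q|^6)-M\big)_+ ,
\]
which tends to zero as $M\to\infty$. So Lemma~\ref{lem:surf}(ii) gives $\mcF_\eps[w_\eps]\to\mcF_0[Q]$. Finally,
\[
 0\le\mcG_\eps[w_\eps]-\mcF_\eps[w_\eps]\lesssim\eps^3\sum_{|\bar Q_i|>K}|\bar Q_i|^4\lesssim K^{-2}\int_\Omega|Q|^6\to0.\qedhere
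\]
\end{proof}

Let $Q_0$ satisfy \eqref{isolated}, and let $\mcB_\eps:=\{w\in\mcX_\eps\colon\|w-Q_0\|_{H^1(\Omega)}\le\delta_0\}$. By Propositions~\ref{prop:lsc} and~\ref{prop:gamma}(ii), $\mcG_\eps$ has a minimiser $u_\eps$ on $\mcB_\eps$ for small $\eps$, and $\limsup\mcG_\eps[u_\eps]\le\mcF_0[Q_0]$. If a subsequence of $u_\eps$ converges weakly to $Q$, then $\|Q-Q_0\|_{H^1}\le\delta_0$ and, by Proposition~\ref{prop:gamma}(i),
\[
 \mcF_0[Q]+c_0\limsup\|\nabla(u_\eps-Q)\|^2\le\mcF_0[Q_0].
\]
In view of \eqref{isolated}, we conclude that
\begin{equation}\label{strong}
 u_\eps\to Q_0\ \text{ in }H^1(\Omega),\qquad\mcG_\eps[u_\eps]\to\mcF_0[Q_0].
\end{equation}
As a consequence,
\begin{equation}\label{small}
 \sup_{x\in\Omega}N(u_\eps;B_\rho(x))\to0\qquad\text{as }(\rho,\eps)\to(0,0).
\end{equation}
From now on we write $u=u_\eps$. It remains to prove that $[u]_i\le K/2$ for every inclusion.

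\subsection{Comparison with $f_e$-harmonic maps}

We treat Theorems~\ref{th:main} and~\ref{th:bounded} together, by means of two maps $\Phi$ and $G$ with $\Phi+G=g$ on $\partial\Omega$.

\smallskip\noindent\emph{Case A: \eqref{H7} holds.} Let $\Phi:=0$, and let $G\in W^{1,p}(\Omega)$ have trace $g$.

\smallskip\noindent\emph{Case B: the hypotheses of Theorem~\ref{th:bounded} hold, and $2<\alpha<3$.} Here $p\in[2,3)$ is any exponent for which \eqref{range} holds. Let $G:=0$, and let $\Phi$ be the $f_e$-harmonic extension of $g$. We use the Agmon-Miranda maximum principle: in a bounded smooth domain, the solution of a homogeneous, strongly elliptic, second-order system with constant coefficients satisfies $\|\Phi\|_{L^\infty(\Omega)}\le C\|g\|_{L^\infty(\partial\Omega)}$ (see e.g.\ \cite{AL}). The estimate passes from smooth data to $H^{1/2}\cap L^\infty$ by mollification.

\smallskip
In both cases $\Phi$ is bounded, and
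\begin{equation}\label{Phi}
 N(\Phi;B_\rho(x^i_\eps))\lesssim\rho^{1/2}\quad\text{for }\rho\le d,\qquad\int_{2B^i}|\nabla\Phi|^2\lesssim\eps^3 .
\end{equation}
In Case~B, the first estimate follows from the Caccioppoli inequality. Lemma~\ref{lem:int} then bounds the last integral by $C(r/\eps)^2\eps\lesssim\eps^3$. Moreover, in both cases, if $v$ is the replacement of $u$ in an open set, then $v-\Phi$ is the replacement of $u-\Phi$.

\begin{lemma}\label{lem:comp}
There is $\bar\rho>0$ such that the following holds for small $\eps$. Let $B_\rho$ be a ball centred at one of the points $x^i_\eps$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda\eps\le\rho\le\bar\rho$, there is an open set $U$, with $\Omega\cap B_{\rho/2}\subseteq U\subseteq\Omega\cap B_\rho$, such that the replacement $v$ of $u$ in $U$ satisfies
\[
 \|\nabla(u-v)\|\lesssim\eta^{1/2}\|\nabla(u-\Phi)\|_{L^2(\Omega\cap B_\rho)}+N(u-\Phi;B_\rho)^3+\rho^{3/2}.
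\]
The same estimate holds with $0$ in place of $\Phi$.
\item If $4r\le\rho\le\lambda\eps$, the replacement $v$ of $u$ in $U=B_\rho$ satisfies
\[
 \|\nabla(u-v)\|\lesssim(r/\rho)^{1/2}N(u;B_\rho)+N(u;B_\rho)^3+\rho^{3/2}+(\eta r)^{1/2}K .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), set
\[
 I:=\{j\colon Y^j\cap B_{\rho/2}\ne\emptyset\},\qquad U:=(\Omega\cap B_{\rho/2})\cup\bigcup_{j\in I}Y^j,\qquad w:=v .
\]
For (ii), set $I:=\{i\}$ and $w:=(1-\zeta_i)v$. In both situations, $2B^j\subseteq U$ for $j\in I$, and $2B^j\cap U=\emptyset$ for $j\notin I$. Moreover, $w=v$ outside $V:=\bigcup_{j\in I}2B^j$.

\smallskip\noindent\emph{Step 1: a common estimate.} By \eqref{ext}, \eqref{trace} and \eqref{repl}, $\|E_\eps w-u\|_{H^1(\Omega)}\lesssim N(u;B_\rho)$. By \eqref{strong} and \eqref{small}, $E_\eps w\in\mcB_\eps$ if $\bar\rho$ and $\eps$ are small. Hence $\mcG_\eps[u]\le\mcG_\eps[w]$. We cancel the contributions from outside $U$, and drop the non-negative terms $f_b(u)$, $S^+_j[u]$, $T_j[w]$. This gives
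\[
 \int_{U\setminus\mcP_\eps}\big(f_e(\nabla u)-f_e(\nabla v)\big)\le C\int_V|\nabla w|^2+C\int_U(1+|v|^6)+\sum_{j\in I}\big(S_j^+[w]+T_j[u]\big).
\]
On the other hand, $\int_U\nabla f_e(\nabla v)\cdot\nabla(u-v)=0$. So \eqref{convex} yields
\[
 \theta\int_{U\setminus\mcP_\eps}|\nabla(u-v)|^2\le\int_{U\setminus\mcP_\eps}\big(f_e(\nabla u)-f_e(\nabla v)\big)+C\|\nabla v\|_{L^2(V)}\|\nabla(u-v)\| .
\]
We combine these two inequalities with \eqref{ext2} and Young's inequality, and obtain
\begin{equation}\label{master}
 \|\nabla(u-v)\|^2\lesssim\int_V\big(|\nabla v|^2+|\nabla w|^2\big)+\int_U(1+|v|^6)+\sum_{j\in I}\big(S_j^+[w]+T_j[u]\big).
\end{equation}

\noindent\emph{Step 2: proof of (i).} Put $\tilde u:=u-\Phi$, $\tilde v:=v-\Phi$ and $n:=N(\tilde u;B_\rho)$. We have $\eps^3\,\#I\lesssim\rho^3$, and $N(\tilde v;B_\rho)\lesssim n$ by \eqref{repl}. Thus $\int_U(1+|v|^6)\lesssim\rho^3+n^6$. The map $\tilde v$ is $f_e$-harmonic in $Y^j$ for each $j\in I$. By Lemma~\ref{lem:int}, \eqref{repl} and \eqref{Phi},
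\begin{gather*}
 \int_V|\nabla v|^2\lesssim(r/\eps)^2\|\nabla\tilde u\|^2_{L^2(U)}+\rho^3,\\
 \sum_{j\in I}S_j^+[v]\lesssim\sum_{j\in I}\eps^3\big(1+\sup_{B^j}|\tilde v|^6\big)\lesssim\rho^3+\sum_{j\in I}N(\tilde v;Y^j)^6\lesssim\rho^3+n^6 .
\end{gather*}
Next, apply Lemma~\ref{lem:tail} with $M=0$ and $A=\Phi+\fint_{Y^j}\tilde u$. Together with \eqref{cell}, it gives
\[
 \sum_{j\in I}T_j[u]\lesssim\eta\|\nabla\tilde u\|_{L^2(U)}^2+\int_U(1+|\tilde u|^6)\lesssim\eta\|\nabla\tilde u\|^2_{L^2(U)}+\rho^3+n^6 .
\]
Since $(r/\eps)^2\le\eta$ for small $\eps$, the claim follows from \eqref{master}. The argument applies equally with $0$ in place of $\Phi$.

\smallskip\noindent\emph{Step 3: proof of (ii).} Put $n:=N(u;B_\rho)$. As before, $\int_U(1+|v|^6)\lesssim\rho^3+n^6$. By \eqref{trace}, Lemma~\ref{lem:int} and \eqref{repl},
\[
 \int_V\big(|\nabla v|^2+|\nabla w|^2\big)\lesssim N(v;2B^i)^2\lesssim(r/\rho)\,n^2 .
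\]
Since $w=0$ on $\partial\mcP^i_\eps$ and $K\ge1$, \eqref{split} gives $S_i^+[w]+T_i[u]\lesssim\eps^3K^q\le\eta rK^2$. We conclude by \eqref{master}.
\end{proof}

\subsection{A bound on every inclusion}

We first descend from the macroscopic scale to the scale $d$. Let $\beta:=1/2-\gamma\in[0,1/2)$.

\begin{lemma}\label{lem:outer}
If $\eta$ is small, then $\max_iN(u;B_d(x^i_\eps))=o(d^\beta)$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Fix $s\in(\beta,1/2)$. All balls are centred at $x^i_\eps$, and $n(\rho):=N(u-\Phi;B_\rho)$. Since $\nabla G\in L^p$ and $G\in L^{3p/(3-p)}$, the H\"older inequality and the absolute continuity of the integral give $N(G;B_\rho)=o(\rho^\beta)$ as $\rho\to0$, uniformly in the centre.

Let $d\le\rho\le\min\{\bar\rho,\rho_\Omega\}$, and take $v$ from Lemma~\ref{lem:comp}(i). We apply Lemma~\ref{lem:bdry} to $v-\Phi$ in $B_{\rho/2}$, and use $N(u-v;\Omega)\lesssim\|\nabla(u-v)\|$. For $\tau\le1/2$, we get
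\[
 n(\tau\rho)\le C\big(\tau^s+\eta^{1/2}+n(\rho)^2\big)n(\rho)+C\tau^{-s}N(G;B_\rho)+C\rho^{3/2},
\]
with $C$ independent of $\tau$. Fix $\tau$ so that $C\tau^s\le\tau^\beta/6$, and require $C\eta^{1/2}\le\tau^\beta/6$. By \eqref{small}, there is $\hat\rho\in(0,\min\{\bar\rho,\rho_\Omega\}]$ such that $Cn(\hat\rho)^2\le\tau^\beta/6$ for all $i$ and all small $\eps$. Then $h(\rho):=\rho^{-\beta}n(\rho)$ satisfies
\[
 h(\tau\rho)\le\tfrac12h(\rho)+\omega(\rho)\qquad\text{for }d\le\rho\le\hat\rho .
\]
Here $\omega$ is bounded, does not depend on $i$ or $\eps$, and tends to zero as $\rho\to0$. Let $k$ be the largest integer with $\tau^k\hat\rho\ge d$. Then $k\to\infty$ as $\eps\to0$, and
\[
 \tau^{\beta}h(d)\le h(\tau^k\hat\rho)\le2^{-k}h(\hat\rho)+\sum_{j=0}^{k-1}2^{j+1-k}\omega(\tau^j\hat\rho)\to0
\]
uniformly in $i$. Finally, $N(\Phi;B_d)\lesssim d^{1/2}=o(d^\beta)$ by \eqref{Phi}.
\end{proof}

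Next we descend from $d$ to $r$. To reach the endpoint $\alpha=\alpha_*$, we must avoid losing any factor that grows with $d/r$.

\begin{prop}\label{prop:amplitude}
If $\eta$ is small, then $\max_i[u]_i\le K/2$ for all small $\eps$.
\end{prop}
\begin{proof}
All balls are centred at $x^i_\eps$; those of radius at most $d$ lie in $\Omega$. For a new parameter $\tau\le1/2$, set $\rho_k:=\tau^kd$ and
\[
 t_k:=(r/\rho_k)^{1/2},\qquad a_k:=\rho_k^{-1/2}\|\nabla u\|_{L^2(B_{\rho_k})},\qquad A_k:=\rho_k^{-1/2}N(u;B_{\rho_k}).
\]
Suppose that $t_k\le1/2$. If $\rho_k\ge\lambda\eps$, we use Lemma~\ref{lem:comp}(i) with $0$ in place of $\Phi$. Otherwise, we use Lemma~\ref{lem:comp}(ii). In either case $v$ is $f_e$-harmonic in $B_{\rho_k/2}$, so Lemma~\ref{lem:int} and \eqref{repl} give
\[
 a_{k+1}\le C\big(\tau^{1/2}+(\eta/\tau)^{1/2}\big)a_k+C\tau^{-1/2}\mathcal E_k,\qquad
 \mathcal E_k:=t_kA_k+\rho_kA_k^3+\rho_k+\eta^{1/2}Kt_k ,
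\]
with $C$ independent of $\tau$. Fix $\tau$, and then take $\eta$ small, so that the coefficient of $a_k$ is at most $1/2$. From now on, constants may depend on $\tau$. Summation gives $\sum_{j\le k+1}a_j\lesssim a_0+\sum_{j\le k}\mathcal E_j$.

Let $m_j$ be the mean of $u$ over $B_{\rho_j}$. We have $|m_0|\lesssim A_0$. By the Sobolev-Poincar\'e inequality, $|m_{j+1}-m_j|\lesssim a_j$ and $A_j\lesssim a_j+|m_j|$. Therefore
\begin{equation}\label{sum}
 A_{k+1}\lesssim A_0+\sum_{j\le k}\mathcal E_j .
\end{equation}
Suppose that $A_j\le X+Zt_j$ for all $j\le k$, where $X,Z>0$. Note that $\sum_{j\le k}t_j\lesssim t_k$, $\sum_j\rho_j\lesssim d$ and $\rho_jt_j^3=rt_j$. Hence \eqref{sum} implies
\begin{equation}\label{induct}
 A_{k+1}\le C_1\Big(A_0+d+\eta^{1/2}Kt_k+\big(t_k+dX^2+rZ^2\big)(X+Zt_k)\Big),
\end{equation}
where $C_1\ge1$ does not depend on $X$, $Z$, $k$, $\eta$, $\eps$ or $i$. We choose
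\[
 X:=2C_1(A_0+d),\qquad Z:=2C_1\eta^{1/2}K,\qquad t_*:=1/(6C_1).
\]
By \eqref{K}, $rZ^2\le4C_1^2L\eta\le t_*$ if $\eta$ is small. By Lemma~\ref{lem:outer}, $X=o(d^{-\gamma})$ uniformly in $i$. Thus $dX^2\le t_*$ for small $\eps$, and $X=o(K)$ by \eqref{K}.

If $t_k\le t_*$, the right-hand side of \eqref{induct} is now at most $X+Zt_k\le X+Zt_{k+1}$. Since $A_0\le X$, induction shows that $A_k\le X+Zt_k$ whenever $t_k\le t_*$. For small $\eps$ we have $t_0\le t_*$. Let $k$ be the last index with $t_k\le t_*$. Then $2r\le\rho_k\lesssim r$, and \eqref{trace} gives
\[
 [u]_i\lesssim A_k\le X+Z\lesssim\big(o(1)+\eta^{1/2}\big)K .
\]
The proposition follows by taking $\eta$, and then $\eps$, small.
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:bounded}}

Theorem~\ref{th:main} falls under Case~A. So does Theorem~\ref{th:bounded} when $\alpha\le2$, because $\alpha_*\ge2$ for $p=2$. The rest of Theorem~\ref{th:bounded} is Case~B.

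Fix $\eta$ so that all the previous results hold, and let $Q_\eps$ be the restriction of $u_\eps$ to $\Omega_\eps$. By Proposition~\ref{prop:amplitude}, $\mcF_\eps[Q_\eps]=\mcG_\eps[u_\eps]$. The two convergence statements are then \eqref{strong}.

Let $Q\in H^1_g(\Omega_\eps)$ satisfy $\|Q-Q_\eps\|_{H^1(\Omega_\eps)}\le c\varrho_\eps$. By Lemma~\ref{lem:tools} and \eqref{K},
\[
 \|E_\eps Q-u_\eps\|_{H^1(\Omega)}\lesssim c,\qquad [E_\eps Q-u_\eps]_i\lesssim cr^{-1/2}\varrho_\eps\le(c/c_\eta)K .
\]
If $c$ is a sufficiently small constant, it follows that $E_\eps Q\in\mcB_\eps$ and $[E_\eps Q]_i\le K$ for all $i$. Therefore
\[
 \mcF_\eps[Q]=\mcG_\eps[E_\eps Q]\ge\mcG_\eps[u_\eps]=\mcF_\eps[Q_\eps].
\]
This proves both theorems.\qed

\section{Optimality of the results}\label{Sec:sharp}

In this section we prove Theorem~\ref{th:sharp}. Let $\Omega$ be a bounded smooth domain such that $\Omega\cap B_1(0)=\{x\in B_1(0)\colon x_3>0\}$. Let $\mcP$ be the closed unit ball and $R^i_\eps=\mathrm{Id}$. The centres are the points of $\eps\Z^3\cap\Omega$ at distance at least $\eps^\kappa$ from $\partial\Omega$. Then \eqref{H1}--\eqref{H3} hold with $\lambda=1/2$, and $f_{hom}=4\pi f_s$ in all three examples. Fix $\e\in\mcS_0$ with $|\e|=1$.

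\begin{proof}[Proof of Theorem~\ref{th:sharp}(i)]
The inequalities $\alpha_*<\alpha<3$ force $p<3$ and $q>2$. They also allow us to choose $b$ with
\begin{equation}\label{b}
 0<\frac{3-\alpha}{\kappa(q-2)}<b<\frac3p-1 .
\end{equation}
For $\delta>0$, the map $G(x):=\delta|x|^{-b}\e$ belongs to $W^{1,p}(\Omega)$. Let $g$ be its trace.

\smallskip\noindent\emph{Step 1: the limit problem.} We have $\mcF_0[Q]=\int_\Omega(|\nabla Q|^2-4\pi|Q|^q)$. Its second variation at $Q$, in a direction $\psi\in H^1_0(\Omega)$, is at least $(2-C\|Q\|_{H^1}^{q-2})\|\nabla\psi\|^2$. Hence, for $R$ and $\delta$ small, $\mcF_0$ is strictly convex on $\{G+\psi\colon\psi\in H^1_0(\Omega),\ \|\nabla\psi\|\le R\}$, and has a unique minimiser there. Fix $R$ small. If $\delta$ is small enough, then $\mcF_0[G+\psi]\ge R^2/2>\mcF_0[G]$ whenever $\|\nabla\psi\|=R$. So the minimiser is interior, and it is an isolated local minimiser. We fix such a $\delta$.

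\smallskip\noindent\emph{Step 2: positivity.} Suppose that $Q$ is a local minimiser of $\mcF_\eps$. Put $y:=\tr(Q\e)$ and $W:=\frac q2\eps^{3-2\alpha}|Q|^{q-2}$. Let $\varphi\in H^1(\Omega_\eps,\R)$ vanish on $\partial\Omega$. The function $t\mapsto\mcF_\eps[Q+t\varphi\e]$ is of class $C^2$, because $2<q\le4$. Its first and second derivatives at $t=0$ give
\begin{gather}
 \int_{\Omega_\eps}\nabla y\cdot\nabla\varphi=\int_{\partial\mcP_\eps}Wy\varphi\,\d\sigma,\label{first}\\
 \int_{\Omega_\eps}|\nabla\varphi|^2\ge\int_{\partial\mcP_\eps}W\Big(1+(q-2)\frac{y^2}{|Q|^2}\Big)\varphi^2\,\d\sigma,\label{second}
\end{gather}
where the last integrand is zero if $Q=0$. Take $\varphi=y^-:=\max\{-y,0\}$. Then \eqref{first} reads $\int|\nabla y^-|^2=\int W(y^-)^2\,\d\sigma$, and \eqref{second} forces $y^-=0$ on $\partial\mcP_\eps$. Hence $\nabla y^-=0$, and so $y\ge0$.

\smallskip\noindent\emph{Step 3: a lower bound near the origin.} Choose $\ell\in\eps(\Z+\frac12)$ with $\eps^\kappa\le\ell<\eps^\kappa+\eps$, and let $U:=(-\ell,\ell)^2\times(0,3\ell)$. For small $\eps$, we have $U\subseteq\Omega$ and no inclusion meets $\partial U$. On the bottom face of $U$ there holds $y\ge m:=\delta(2\ell)^{-b}$. The function
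\[
 h(x):=m\cos\frac{\pi x_1}{2\ell}\,\cos\frac{\pi x_2}{2\ell}\;\frac{\sinh\big(\pi(3\ell-x_3)/(\sqrt2\,\ell)\big)}{\sinh(3\pi/\sqrt2)}
\]
is harmonic. It satisfies $|\nabla h|\lesssim m/\ell$ in $U$ and $h\le y$ on $\partial U$. Let $\varphi:=(h-y)_+$ in $U\cap\Omega_\eps$, extended harmonically to the inclusions in $U$ and by zero outside $U$. Then $\varphi\in H^1_0(U)$, and $\int_{\Omega_\eps}\nabla y\cdot\nabla\varphi\ge0$ by \eqref{first}. Therefore
\[
 \int_{\Omega_\eps}|\nabla\varphi|^2\le\int_{U\cap\Omega_\eps}\nabla h\cdot\nabla\varphi=-\int_{U\cap\mcP_\eps}\nabla h\cdot\nabla\varphi .
\]
With \eqref{ext}, this gives $\|\nabla\varphi\|^2\lesssim\int_{U\cap\mcP_\eps}|\nabla h|^2\lesssim m^2\ell(r/\eps)^3$. By \eqref{cell} and the Poincar\'e inequality in $U$,
\[
 \sum_i[\varphi]_i^2\lesssim\Big(\frac1r+\frac{\ell^2}{\eps^3}\Big)\|\nabla\varphi\|^2\lesssim m^2\,\frac{\ell^3}{\eps^3}\Big(\frac{r^2}{\ell^2}+\frac{r^3}{\eps^3}\Big).
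\]
There is an absolute constant $c>0$ such that at least $c(\ell/\eps)^3$ inclusions have their centre in $[-\ell/2,\ell/2]^2\times[\ell,2\ell]$, and $h\ge2cm$ on each of them. One of these inclusions satisfies $[\varphi]_i\lesssim mr/\eps$. For small $\eps$, it follows that $|Q|\ge y\ge h-\varphi\ge cm$ on at least half of its surface.

\smallskip\noindent\emph{Step 4: instability.} For this inclusion, take $\zeta_i$ as the test function in \eqref{second}. We obtain $\eps^3m^{q-2}\lesssim r$, that is, $\eps^{3-\alpha-\kappa b(q-2)}\lesssim1$. By \eqref{b}, this is false for small $\eps$.
\end{proof}

Part (ii) reflects the classical capacitary effect \cite{CM,CCZ}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{th:sharp}(ii)]
The functional $\mcF_0$ is strictly convex, and its minimiser solves $\Delta Q_0=4\pi Q_0$. Suppose that $Q_\eps$ are local minimisers with $E_\eps Q_\eps\to Q_0$ in $H^1(\Omega)$. Let $\psi\in C_c^\infty(\Omega,\mcS_0)$ and $\psi_\eps:=(1-\sum_i\zeta_i)\psi$. Since $\sum_i\|\nabla\zeta_i\|^2\lesssim\eps^{\alpha-3}\le1$, we have $\psi_\eps\rightharpoonup\psi$ in $H^1(\Omega)$. The map $\psi_\eps$ vanishes on the inclusions, so $\int_\Omega\nabla E_\eps Q_\eps\cdot\nabla\psi_\eps=0$. In the limit we find $\Delta Q_0=0$. Hence $Q_0=0$, which contradicts $g\ne0$.
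\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(iii)]
As in \cite[Section~3.2]{CZ}, we perturb near a single inclusion. For $A,B\in\mcS_0$, convexity gives $\frac12(|A+B|^q+|A-B|^q)\ge(|A|^2+|B|^2)^{q/2}\ge|A|^q+|B|^q$. So, for any $Q$ and $t>0$,
\[
 \tfrac12\big(\mcF_\eps[Q+t\zeta_i\e]+\mcF_\eps[Q-t\zeta_i\e]\big)-\mcF_\eps[Q]\le C\eps^\alpha t^2-4\pi\eps^3t^q .
\]
The right-hand side is negative when $t^{q-2}=C\eps^{\alpha-3}$. For this $t$, the perturbation has $H^1$-norm of order $t\eps^{\alpha/2}\lesssim\varrho_\eps$.
\end{proof}

\section{Application to the Landau-de Gennes model}\label{Sec:LDG}

Let $\Omega$ be smooth and $g\in H^{1/2}(\partial\Omega,\mcS_0)$. Consider
\begin{gather*}
 f_e(\nabla Q)=L_1\,\partial_kQ_{ij}\partial_kQ_{ij}+L_2\,\partial_jQ_{ij}\partial_kQ_{ik}+L_3\,\partial_jQ_{ik}\partial_kQ_{ij},\\
 f_b(Q)=a\tr Q^2-b\tr Q^3+c\,(\tr Q^2)^2,
\end{gather*}
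where $c>0$ and the elastic constants make $f_e$ positive definite. Let $\mcP$ be the closed unit ball and $R^i_\eps=\mathrm{Id}$. Assume that \eqref{H1} holds with $\kappa=1$, and that $\eps^3\sum_i\delta_{x^i_\eps}$ converges weakly$^*$ to the Lebesgue measure on $\Omega$. Given target coefficients $(a',b',c')$, set
\[
 f_s(Q,\nu):=\frac{3(a'-a)}{4\pi}|Q\nu|^2-\frac{15(b'-b)}{8\pi}(\nu\cdot Q\nu)|Q\nu|^2+\frac{15(c'-c)}{8\pi}|Q\nu|^4 .
\]
This is the density proposed in \cite[Section~5]{CZ}, with the sign of the cubic term adjusted to match the sign in $f_b$.

\begin{theorem}
Let $1<\alpha<3$, and suppose that at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $g$ is bounded;
\item $c'>c$;
\item $\alpha\le2$;
\item $\dist(x^i_\eps,\partial\Omega)\gtrsim\eps^{3-\alpha}$ for all $i$.
\end{enumerate}
Then every isolated local minimiser in $H^1_g(\Omega)$ of
\[
 \int_\Omega\Big(f_e(\nabla Q)+a'\tr Q^2-b'\tr Q^3+c'(\tr Q^2)^2\Big)\d x
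\]
is the strong $H^1$-limit of maps $E_\eps Q_\eps$, where $Q_\eps$ is a local minimiser of $\mcF_\eps$.
\end{theorem}
\begin{proof}
For symmetric matrices $A$ and $B$,
\[
 \int_{\mathbb S^2}\nu\cdot A\nu\,\d\sigma=\frac{4\pi}3\tr A,\qquad
 \int_{\mathbb S^2}(\nu\cdot A\nu)(\nu\cdot B\nu)\,\d\sigma=\frac{4\pi}{15}\big(\tr A\tr B+2\tr(AB)\big).
\]
Since $\tr Q=0$ and $2\tr Q^4=(\tr Q^2)^2$ on $\mcS_0$, the sum $f_b+f_{hom}$ is the target potential. Case (a) now follows from Theorem~\ref{th:bounded}. In the other cases we apply Theorem~\ref{th:main} with $p=2$. In case (b), $f_s$ is bounded from below because $|\nu\cdot Q\nu|\le|Q\nu|$, so we may take $q=2$. In cases (c) and (d), we take $q=4$ and $\kappa=\min\{1,3-\alpha\}$.
\end{proof}

\appendix
\section{Estimates for $f_e$-harmonic maps}

Assumption \eqref{H4} gives no upper bound on the second derivatives of $f_e$. It is known that such a bound is not needed for estimates of this kind; see \cite{FF,CKP}. Near the boundary we use the localised translations of Savar\'e \cite{Savare}. We give the proofs in the form required above.

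The scaling $v\mapsto\rho^{-1}v(x+\rho\,\cdot\,)$ preserves $f_e$-harmonicity, and multiplies both terms of $N$ by the same factor. So we may take $B_\rho=B_1(0)$. We write $\Delta_hw:=w(\cdot+h)-w$.

\subsection{The interior estimate}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
Let $\chi\in C_c^\infty(B_{3/4},[0,1])$ be equal to $1$ on $B_{1/2}$, and let $|h|\le1/16$. Put
\[
 \Sigma:=\nabla f_e(\nabla v),\quad W:=\Delta_hv\otimes\nabla(\chi^2),\quad a:=\|\nabla v\|_{L^2(B_1)},\quad X:=\|\chi\Delta_h\nabla v\|_{L^2}.
\]
We test the equation $\operatorname{div}\Sigma=0$ with $\Delta_{-h}(\chi^2\Delta_hv)$. By \eqref{convex},
\[
 2\theta X^2\le\int\chi^2\Delta_h\Sigma\cdot\Delta_h\nabla v=-\int\Delta_h\Sigma\cdot W=-\int\Sigma\cdot\Delta_{-h}W\lesssim a|h|\,\|\nabla W\|_{L^2}.
\]
Since $\|\nabla W\|_{L^2}\lesssim X+a|h|$, we get $X\lesssim a|h|$. Thus $\|\nabla v\|_{H^1(B_{1/2})}\lesssim a$, and so $\|\nabla v\|_{L^6(B_{1/2})}\lesssim a$. The first estimate follows from the H\"older inequality, and the second from the embedding $W^{1,6}(B_{1/2})\subseteq L^\infty(B_{1/2})$.
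\end{proof}

\subsection{The estimate up to the boundary}

\begin{proof}[Proof of Lemma~\ref{lem:bdry}]
A bounded Lipschitz domain has the uniform cone property \cite[Section~1.2]{Grisvard}. If $\rho_\Omega$ is small then, after scaling, there is a circular cone $\mathcal C$ of fixed aperture such that $y+h\in\Omega$ whenever $y\in\Omega\cap B_1$, $h\in\mathcal C$ and $|h|\le1$. We may assume that $\tau\le1/4$.

\smallskip\noindent\emph{Step 1: $G=0$.} Extend $v$ by zero outside $\Omega$, put $n:=N(v;B_1)$, and take $\chi$ as above. For $h\in\mathcal C$ with $|h|\le1/16$, let $v_h:=v(\cdot-h)$ and $\psi:=\chi(v_h-v)$. By the cone property, $\psi$ vanishes a.e.\ outside $\Omega$, so $\psi\in H^1_0(\Omega\cap B_1)$. We have
\[
 \nabla(v+\psi)=(1-\chi)\nabla v+\chi\nabla v_h+(v_h-v)\otimes\nabla\chi,\qquad\|v_h-v\|_{L^2(B_{3/4})}\le|h|\,n .
\]
We use the equation for $v$ together with \eqref{convex}, and then the convexity of $f_e$ and the bound on $\nabla f_e$. This gives
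\begin{align*}
 \theta\int|\nabla\psi|^2&\le\int_{B_1}\big(f_e(\nabla v+\nabla\psi)-f_e(\nabla v)\big)
 \le\int\chi\big(f_e(\nabla v_h)-f_e(\nabla v)\big)+C|h|n^2\\
 &=\int(\Delta_h\chi)f_e(\nabla v)+C|h|n^2\lesssim|h|n^2 .
\end{align*}
Let $W:=\xi v$, where $\xi\in C_c^\infty(B_{3/8})$ equals $1$ on $B_{1/4}$. It follows that $\|\Delta_{\pm h}\nabla W\|^2_{L^2(\R^3)}\lesssim|h|n^2$ for these $h$. Every $h\in\R^3$ is the difference of two vectors of $\mathcal C$ of length at most $C|h|$. Hence
\[
 \|\Delta_h\nabla W\|^2_{L^2(\R^3)}\lesssim\min\{|h|,1\}\,n^2\qquad\text{for all }h\in\R^3 .
\]
We integrate against $|h|^{-3-2s}\,\d h$ and find $\|\nabla W\|_{H^s(\R^3)}\lesssim n$, because $0<s<1/2$. By the Sobolev embeddings,
\[
 \|\nabla W\|_{L^m}+\|W\|_{L^{m^*}}\lesssim n,\qquad\frac1m=\frac12-\frac s3,\quad\frac1{m^*}=\frac16-\frac s3 .
\]
The H\"older inequality now gives $N(v;B_\tau)\lesssim\tau^sn$.

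\smallskip\noindent\emph{Step 2: general $G$.} Put $n:=N(v;B_1)$, $n':=N(G;B_1)$ and $U:=\Omega\cap B_1$. Let $z$ be the replacement of $v-G$ in $U$, and let $\psi:=v-G-z\in H^1_0(U)$. By Step~1 and \eqref{repl}, $N(z;B_\tau)\lesssim\tau^s(n+n')$. The minimality of $v$ gives $\int_Uf_e(\nabla v)\le\int_Uf_e(\nabla z+\nabla G)$. Therefore
\begin{align*}
 \theta\int_U|\nabla\psi|^2&\le\int_U\big(f_e(\nabla v-\nabla G)-f_e(\nabla z)\big)\\
 &\le\int_U\big(f_e(\nabla v-\nabla G)-f_e(\nabla v)\big)+\int_U\big(f_e(\nabla z+\nabla G)-f_e(\nabla z)\big)\lesssim n'(n+n').
\end{align*}
By the Sobolev and Young inequalities, $N(\psi;B_1)\lesssim\tau^sn+\tau^{-s}n'$. Since $v=z+G+\psi$, the lemma follows.
\end{proof}

\end{document}
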